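\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\title{The Cost of Separating Generic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Generic quotients by connected solvable groups can be computed
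  without Gr\"obner bases. This paper shows that for general linear
  groups the Gr\"obner basis method needs almost linear degree, even on
  generic input. The main result is that in characteristic~$0$, two
  general cubic forms in $n$ variables, or two general
  $n\times n\times n$ tensors, cannot be shown to lie in different
  orbits by computing with the orbit equations in degrees up to a
  constant times $n/\log n$. In these degrees a general form cannot
  even be told apart from a suitable null form. For cubic forms the
  bound is sharp up to the factor $\log n$. It follows that every
  equivariant determinantal representation of a nonconstant invariant
  has size $2^{\Omega(n/\log n)}$.
\end{abstract}

\maketitle

\section*{Introduction}

By Rosenlicht's theorem, the orbits in general position of an algebraic
group are separated by rational invariants. There are algorithms for
finding these invariants, due to M\"uller-Quade and Beth~\cite{MQB},
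Hubert and Kogan~\cite{HK}, and Kemper~\cite{K07}. Like Derksen's
algorithm~\cite{De} for invariant rings, they write down the equations
$g\cdot T=T'$ and eliminate $g$ by a Gr\"obner basis computation, which
tends to be very large. For a connected solvable group,
Kemper~\cite{K17} replaced the elimination by a sequence of divisions
with remainder. Since a connected group has the same invariant ring as
its Borel subgroup, one may hope that generic orbits are cheap to
separate for every connected group, and that the expensive cases are
confined to special orbits.

The standard test cases are the action of $\GL_n$ on cubic forms and
the action of $\GL_n^3$ on $n\times n\times n$ tensors. Galesi, Grochow,
Pitassi, and She~\cite{GGPS} proved that there exist pairs of tensors
for which a Gr\"obner basis computation needs degree linear in $n$ to
refute the equations $g\cdot T=T'$. Their tensors are special, being
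produced by a reduction from systems of linear equations modulo~$2$.
For generic quotients it is the general tensor that matters. The same
is true for cryptographic schemes such as~\cite{MEDS}, where the cost
of the Gr\"obner basis computation is estimated heuristically. A related
question was raised by Garg, Ikenmeyer, Makam, Oliveira, Walter, and
Wigderson~\cite{GIMOWW}: Is there even one nonconstant invariant of
$n\times n\times n$ tensors that is easy to compute?

This paper proves a lower bound for general tensors and general cubic
forms. The results are collected in Theorem~\ref{tMain}. Up to a degree
of order $n/\log n$, nothing can be derived from the orbit equations
except the evident multiples of some evident quadrics. In that degree
the number of monomials is already exponential in $n$. The bound applies
to the elimination step of all the general algorithms mentioned above,
for every monomial ordering. It also answers the question
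of~\cite{GIMOWW} in the negative for equivariant determinantal
representations, the model introduced by Landsberg and
Ressayre~\cite{LR}. The results are unconditional, and they appear to be
the first of their kind for generic input. They concern these methods
of computation: no lower bound for arbitrary algorithms or arbitrary
arithmetic circuits is claimed.

One might expect that a hard special instance makes the general
instance hard by semicontinuity. This argument is not available, since
a refutation that exists in general may acquire poles at a special
pair. We therefore introduce an open condition on a single tensor,
called regularity, which implies hardness. Most of the work lies in
showing that some tensor satisfies it.

Section~\ref{sEquations} sets up the orbit equations.
Section~\ref{sRegular} defines regular tensors and shows that any two of
them are indistinguishable in low degree. The argument is of
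Poincar\'e--Birkhoff--Witt type (compare Braverman and
Gaitsgory~\cite{BG}), and it uses a splitting of diagrams into raising
and lowering ones as in the triangular categories of Sam and
Snowden~\cite{SS}. That all sufficiently general cubic forms behave
alike in infinitely many variables is known from the work of
Snowden~\cite{Sn} and of Harman and Snowden~\cite{HS}.

Section~\ref{sGauss} is technical. It derives norm estimates for
Gaussian tensors from an inequality of Haagerup and
Thorbj\o rnsen~\cite{HT}. In Section~\ref{sExistence} these are combined
with a local-to-global argument in the manner of Garland~\cite{Ga} to
produce regular tensors, and the main theorem follows. The last section
gives an upper bound for cubic forms, which differs from the lower
bound by a factor of order $\log n$. This gap remains open.

\section{Orbit equations} \label{sEquations}

Throughout, $K$ is a field of characteristic~$0$, and $V_1,V_2,V_3$ are
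copies of $K^n$. We treat two actions at the same time. In the
\textbf{tensor case}, $G=\GL(V_1)\times\GL(V_2)\times\GL(V_3)$ acts on
$\TT=V_1\otimes V_2\otimes V_3$. In the \textbf{symmetric case},
$V_1=V_2=V_3=V$, and $G=\GL(V)$ acts on the space
$\TT\subseteq V^{\otimes3}$ of symmetric tensors, which are the cubic
forms on $V^*$.

Let $X_s$ and $Y_s$ ($s=1,2,3$) be $n\times n$ matrices of
indeterminates. In the symmetric case they do not depend on $s$. Let
$R$ be the polynomial ring over $K$ in their entries, and
$R_{\le d}$ the space of polynomials of degree at most $d$. The
\textbf{orbit equations} of $T,T'\in\TT$ are
\begin{equation} \label{eqOrbit}
  X_sY_s=Y_sX_s=1, \qquad (X_1\otimes X_2\otimes X_3)T=T'.
\end{equation}

\begin{defi} \label{dSeparated}
  For $D\ge4$, let $I_D$ be the smallest subspace of $R_{\le D}$ that
  contains the equations~\eqref{eqOrbit} and satisfies $xh\in I_D$ for
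  every indeterminate $x$ and every $h\in I_D$ of degree $<D$. We say
  that $T$ and $T'$ are \textbf{separated in degree} $D$ if $1\in I_D$.
\end{defi}

This is the polynomial calculus of Clegg, Edmonds, and
Impagliazzo~\cite{CEI}. Buchberger's algorithm and its variants form
multiples and linear combinations of polynomials that have already been
obtained. So as long as they meet no polynomial of degree $>D$, they
stay within $I_D$.

Multiplying the cubic equation by $Y_3$ and then by $Y_2$, we see that
$I_4$ contains
\begin{equation} \label{eqQuadrics}
  (X_1\otimes X_2\otimes1)T=(1\otimes1\otimes Y_3)T', \qquad
  (X_1\otimes1\otimes1)T=(1\otimes Y_2\otimes Y_3)T',
\end{equation}
and likewise with the roles of the three factors permuted. We call
these equations, together with $X_sY_s=Y_sX_s=1$, the
\textbf{basic quadrics}. Let $J_d$ be spanned by their products with
monomials of degree $\le d-2$. In particular, $J_0=J_1=0$. For matrices
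over $R$, congruences modulo $J_d$ are understood entry by entry.

We need some notation for dealing with $J_d$. A \textbf{word} $\uu$ is a
finite sequence of letters, each being one of the $V_s$ (a positive
letter) or one of the $V_s^*$ (a negative letter). Write $V_\uu$ for
the tensor product of the letters. Write $g=g_\uu$ for the
corresponding tensor product of matrices, with $X_s$ at a letter $V_s$
and the transpose $Y_s^t$ at a letter $V_s^*$.

An \textbf{edge} $e$ of $\uu$ is a set of two positions of one of the
following kinds. It comes with a shorter word $\uu/e$ and a linear map
$\iota_e\colon V_{\uu/e}\to V_\uu$, which is the identity on all other
letters.
\begin{itemize}
\item A \textbf{$\delta$-edge} carries the letters $V_s$ and $V_s^*$.
  They are deleted in $\uu/e$, and $\iota_e$ inserts the canonical
  element $\delta\in V_s\otimes V_s^*$.
\item A \textbf{$T$-edge} carries letters $V_r$ and $V_s$, where
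  $\{r,s,t\}=\{1,2,3\}$. In $\uu/e$ they are replaced by a single
  \textbf{new letter} $V_t^*$, and $\iota_e$ is given by the map
  $V_t^*\to V_r\otimes V_s$ defined by $T$.
\end{itemize}
In the symmetric case any two positive letters form a $T$-edge. A
\textbf{coedge} $f$ of $\uu$ is an edge of the dual word $\uu^*$. We set
$\uu/f:=(\uu^*/f)^*$ and write $\pi_f\colon V_\uu\to V_{\uu/f}$ for the
transpose of $\iota_f$. The maps $\iota_e$ and $\pi_f$ and the
reorderings of letters are called \textbf{elementary}. If $\phi$ is a
composition of elementary maps, then $\phi'$ stands for the same
composition formed with $T'$ instead of $T$.

The basic quadrics are precisely the entries of $g\iota_e-\iota_e'g$
and of $\pi_f'g-g\pi_f$ for the words $\uu$ of length~$2$. For words of
length $d$, these entries are the products of the basic quadrics with
the monomials of degree $d-2$. Hence
\begin{equation} \label{eqNatural}
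  g\phi\equiv\phi'g \pmod{J_d}
\end{equation}
whenever $\phi$ is a composition of elementary maps that involves only
words of length $\le d$. For example, inserting $\delta$ and then
applying $V_3^*\to V_1\otimes V_2$ produces $T$. So the
equations~\eqref{eqOrbit} lie in $J_3$.

\section{Regular tensors} \label{sRegular}

In this section we give a condition on $T$ and $T'$ separately which
guarantees that $I_D=J_D$.

A \textbf{relation} for a word $\uu$ is a family of vectors
$\xi_e\in V_{\uu/e}$, one for each edge, with $\sum_e\iota_e\xi_e=0$. A
\textbf{triangle} is a set of three positions any two of which form a
$T$-edge. There are two kinds of \textbf{obvious relations}, each with
only two nonzero components.
\begin{itemize}
\item[(R1)] If $e_1$ and $e_2$ are disjoint edges and
  $\zeta\in V_{\uu/e_1/e_2}$, take $\xi_{e_1}=\iota_{e_2}\zeta$ and
  $\xi_{e_2}=-\iota_{e_1}\zeta$.
\item[(R2)] If $e_1$ and $e_2$ are two edges of a triangle $\tau$ and
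  $\zeta\in V_{\uu\setminus\tau}$, take $\xi_{e_1}=\delta\otimes\zeta$
  and $\xi_{e_2}=-\delta\otimes\zeta$. Here $\delta$ is placed at the
  new letter of $\uu/e_i$ and the vertex of $\tau$ opposite to $e_i$, so
  that $\iota_{e_i}(\delta\otimes\zeta)=T\otimes\zeta$.
\end{itemize}

\begin{defi} \label{dRegular}
  An element $T\in\TT$ is \textbf{$D$-regular} if for all words of
  length $\le D$, every relation is a sum of obvious ones. The set of
  $D$-regular elements is written as $\Omega_D$.
\end{defi}

\begin{rem} \label{rOpen}
  For each word, the condition is the exactness of a complex
  $C\to\bigoplus_eV_{\uu/e}\to V_\uu$, whose matrices have entries of
  degree $\le1$ in $T$. It says that the two ranks add up to the
  dimension of the middle term. So $\Omega_D$ is open and defined over
  $\QQ$. The middle term has dimension at most $D^2n^D$, and up to
  order there are at most $(D+1)^6$ words. Multiplying suitable minors,
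  we see that if $\Omega_D$ is nonempty, its complement lies in a
  hypersurface of degree at most $(D+1)^8n^D$.
\end{rem}

\begin{ex}
  Let $v_1,\ldots,v_n$ be a basis of $V$, with $n\ge2$. The Fermat cubic
  $T=\sum_iv_i^{\otimes3}$ is not $3$-regular. In fact, for the word
  $(V,V,V)$, each $v_i^{\otimes3}$ lies in the images of all three maps
  $\iota_e$, whereas the obvious relations only account for their sum.
\end{ex}

\begin{theorem} \label{tNoFall}
  Let $T,T'\in\Omega_D$ with $D\ge4$. Then
  $J_d\cap R_{\le d-1}=J_{d-1}$ for $2\le d\le D$. Consequently
  $I_D=J_D$, and $T$ and $T'$ are not separated in degree $D$.
\end{theorem}

\begin{proof}
  Let $h\in J_d$ have degree $<d$. Choose one word $\uu$ for each
  multiset of $d$ letters. Modulo $J_{d-1}$ we can write
  $h\equiv\sum_\uu h_\uu$ with
  \[
  h_\uu=\sum_e\tr\bigl(A_e(g\iota_e-\iota_e'g)\bigr)
  +\sum_f\tr\bigl(B_f(\pi_f'g-g\pi_f)\bigr),
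  \]
  where $A_e\colon V_\uu\to V_{\uu/e}$ and
  $B_f\colon V_{\uu/f}\to V_\uu$ are $K$-linear. The part of degree $d$
  of $h_\uu$ is $\tr(Cg_\uu)$ with
  \[
  C=\sum_e\iota_eA_e+\sum_fB_f\pi_f'.
  \]
  For different words these parts have different multidegrees in the
  $X_s$ and $Y_s$, so each of them vanishes. We fix $\uu$ and show that
  $h_\uu\in J_{d-1}$.

  The group of permutations of positions that preserve the letters
  commutes with $g_\uu$ and permutes the edges and coedges. Averaging
  the family $(A_e,B_f)$ over this group leaves $h_\uu$ unchanged and
  makes $C$ invariant. On invariant endomorphisms, the map
  $C\mapsto\tr(Cg_\uu)$ is the identification of symmetric tensors with
  polynomials, so it is injective. We may therefore assume $C=0$.

  Now the endomorphism $\sum_e\iota_eA_e=-\sum_fB_f\pi_f'$ has its image
  in the sum of the images of the $\iota_e$, and it vanishes on the
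  intersection of the kernels of the $\pi'_f$. So it equals
  $\sum_{e,f}\iota_eC_{ef}\pi_f'$ for some linear maps $C_{ef}$. Since
  $h_\uu$ depends linearly on $(A_e,B_f)$, it is enough to treat the
  following three cases.

  \emph{Case 1: All $B_f$ vanish and $\sum_e\iota_eA_e=0$.} Apply the
  regularity of $T$ to each column. This reduces us to a family with
  two nonzero members $A_{e_1}=\phi A$ and $A_{e_2}=-\psi A$, where
  $\phi$ and $\psi$ are the elementary maps from (R1) or (R2). They
  satisfy $\iota_{e_1}\phi=\iota_{e_2}\psi$ and also
  $\iota_{e_1}'\phi'=\iota_{e_2}'\psi'$. Since they involve only words
  of length $<d$, \eqref{eqNatural} gives
  \[
  h_\uu=-\tr\bigl(A(\iota_{e_1}'g\phi-\iota_{e_2}'g\psi)\bigr)
  \equiv-\tr\bigl(A(\iota_{e_1}'\phi'-\iota_{e_2}'\psi')g\bigr)=0
  \pmod{J_{d-1}}.
  \]

  \emph{Case 2: All $A_e$ vanish and $\sum_fB_f\pi_f'=0$.} This is the
  transpose of Case~1. It uses the regularity of $T'$ for the word
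  $\uu^*$.

  \emph{Case 3: The only nonzero members are $A_e=C_{ef}\pi_f'$ and
    $B_f=-\iota_eC_{ef}$.} Then
  \[
  h_\uu=\tr\bigl(C_{ef}(g\,\pi_f\iota_e-\pi_f'\iota_e'\,g)\bigr).
  \]
  By~\eqref{eqNatural}, it suffices to rewrite $\pi_f\iota_e$, by a
  formula valid for all $T$, in such a way that only words of length
  $<d$ occur. If $e$ and $f$ are disjoint, the two maps can be applied
  in the opposite order. If $e=f$, then $e$ is a $\delta$-edge and the
  composition is $n$ times the identity. Suppose they share exactly one
  position. They are not both of type $T$, since a $T$-edge has
  positive letters and a $T$-coedge has negative ones. If both are of
  type $\delta$, then $\pi_f\iota_e$ is a reordering. If only $e$ is,
  then up to reordering $\pi_f\iota_e$ is the map $\iota$ of a $T$-edge
  of $\uu/f$. If only $f$ is, it is the map $\pi$ of a $T$-coedge of
  $\uu/e$. This proves the first assertion.

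  It follows that an element of $J_D$ of degree $<D$ lies in $J_{D-1}$,
  so its product with an indeterminate lies in $J_D$. Hence $I_D=J_D$.
  By descending induction, $J_D\cap R_{\le1}=J_1=0$.
\end{proof}

The theorem has a consequence that makes no mention of equations. We
say that a $G$-module has \textbf{width} $\le k$ if it is a direct sum of
direct summands of spaces $V_\uu$, with $\uu$ of length $\le k$.

\begin{prop} \label{pRank}
  Let $E$ and $F$ be $G$-modules of width $\le k$, and let
  $M\colon\TT\to\Hom(E,F)$ be a $G$-equivariant polynomial map. If
  $D\ge\max\{4,2k\}$, then the rank of $M(T)$ is the same for all
  $T\in\Omega_D$.
\end{prop}

\begin{proof}
  Extending $M$ by zero, we may assume that $E$ and $F$ are direct sums
  of spaces $V_\uu$. By the first fundamental theorem for the general
  linear group, each block $V_\uu\to V_\vv$ of $M(T)$ is a linear
  combination of maps given by contraction of indices. Two copies of
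  $T$ cannot be contracted with each other. So each index of a copy of
  $T$ is attached to a letter of $\uu$ or of $\vv$, and the remaining
  letters are matched in pairs. Pairs within $\uu$, and copies of $T$
  with at least two indices attached to $\uu$, are realized by maps
  $\pi_f$. Pairs within $\vv$, and the other copies of $T$, are realized
  by maps $\iota_e$. If the $\pi_f$ are applied first, only words of
  length $\le k$ occur. So for $T,T'\in\Omega_D$ we get
  \[
  gM(T)\equiv M(T')g\pmod{J_k}.
  \]
  Let $\bar g$ arise from $g$ by interchanging $X_s$ and $Y_s$. The
  basic quadrics are preserved if $T$ and $T'$ are interchanged at the
  same time, so $\bar gM(T')\equiv M(T)\bar g$ modulo $J_k$. Moreover,
  $\bar gg\equiv g\bar g\equiv1$ modulo $J_{2k}$.

  Let $\rho$ and $\rho'$ be projections of $E$ onto the kernels of
  $M(T)$ and $M(T')$. Since $1-\rho'$ factors through $M(T')$, we have
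  $\rho'g\rho\equiv g\rho$ modulo $J_k$. Therefore
  \[
  \tr(\bar g\rho'g\rho)\equiv\tr(\bar gg\rho)\equiv\tr(\rho)
  \pmod{J_{2k}}.
  \]
  By symmetry, the left-hand side is also congruent to $\tr(\rho')$.
  Since $J_{2k}$ contains no nonzero constant by Theorem~\ref{tNoFall},
  the two kernels have the same dimension.
\end{proof}

\section{Gaussian tensors} \label{sGauss}

In this section $K=\CC$. All spaces carry their standard Hermitian
products, a star on a map denotes the adjoint, and the norm of a map is
the operator norm. Gaussian variables are complex, centered, and
rotation invariant. The constants in the $O$-notation are absolute.

We use the two key estimates of Haagerup and Thorbj\o rnsen~\cite{HT},
which say the following. Let $\Gamma_1,\ldots,\Gamma_r$ be $n\times n$
matrices whose entries are independent Gaussian variables of variance
$1/n$. Let $a_1,\ldots,a_r$ be operators between two Hilbert spaces with
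$\sum a_i^*a_i=\lambda\cdot1$ and $\|\sum a_ia_i^*\|\le1$, where
$\lambda\ge1$. Then $S=\sum\Gamma_i\otimes a_i$ satisfies
\begin{equation} \label{eqHT}
  \EE\exp(\pm tS^*S)\le
  \exp\Bigl(\pm(\sqrt\lambda\pm1)^2t+(\lambda+1)^2\frac{t^2}{n}\Bigr)\cdot1
  \qquad\text{for } 0\le t\le\frac{n}{2\lambda}.
\end{equation}
What matters for us is that these estimates remain useful when the
Hilbert spaces have dimension exponential in $n$.

Consider a tensor product of copies of $\CC^n$ at positions
$0,1,\ldots,m$, and let $L\subseteq\{1,\ldots,m\}$. For $k\in L$, an
$n\times n\times n$ array $Z$ defines a map into this tensor product
which is the identity at the positions other than $0$ and $k$, and
sends the $c$th basis vector of an extra copy of $\CC^n$ to
$\sum_{a,b}Z_{abc}\,v_a\otimes v_b$, placed at the positions $0$ and $k$.
Let $W_L(Z)$ be the sum of these maps, defined on the direct sum of
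their domains. Similarly, for an $n\times n$ matrix $M$, let
$\Delta_L(M)$ be the sum of the maps that insert
$\sum_{a,b}M_{ab}\,v_a\otimes v_b$. Set
$\Delta_L:=\Delta_L(n^{-1/2}\cdot1)$.

From now on $Z$ and $Z'$ are arrays whose entries are independent
Gaussian variables of variance $n^{-2}$.

\begin{lemma} \label{lCross}
  Assume $n\ge3$ and $m\log n\le n/10$, and set
  $\eps=\sqrt{m\log n/n}$. For $L,L'\subseteq\{1,\ldots,m\}$ we have
  \begin{enumerate}
  \item $\EE\,\|W_{L'}(Z')^*W_L(Z)\|=O(\eps)$,
  \item $\EE\,\|\Delta_{L'}^*W_L(Z)\|=O(\eps)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We can write $W_L(Z)=\sum_bZ_b\otimes\beta_b$, where $Z_b$ is the
  matrix $(Z_{abc})_{a,c}$ and $\beta_b$ inserts $v_b$ at position $k$
  on the summand belonging to $k\in L$. Then
  $\sum_b\beta_b\beta_b^*=|L|\cdot1$. The diagonal blocks of
  $\sum_b\beta_b^*\beta_b$ are $n\cdot1$. Its other blocks are unitary,
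  since they only move a tensor factor to another position.

  So the block row $S_0=\bigl(W_L(Z),W_{L'}(Z')\bigr)$ has the form
  $\sum_{i=1}^{2n}\Gamma_i\otimes a_i$, where the $\Gamma_i$ are the
  matrices $\sqrt nZ_b$ and $\sqrt nZ_b'$. We have
  $\|\sum a_ia_i^*\|\le2m/n$, and $B:=\sum a_i^*a_i$ satisfies
  $\|B-1\|\le m/n\le1/2$. Moreover, $B$ is block diagonal with respect
  to the two parts of $S_0$. With $\lambda=n/(4m)$, the
  estimates~\eqref{eqHT} apply to $S=\sqrt\lambda\,S_0B^{-1/2}$. For
  $H:=S^*S/\lambda-1$ they give
  \[
  \EE\exp(\pm sH)\le\exp\bigl(3s/\sqrt\lambda+4s^2/n\bigr)\cdot1
  \qquad\text{for }0\le s\le n/2.
  \]
  The matrix $H$ has size $N\le2mn^m$, so $\log(2N)\le3m\log n\le n$.
  Jensen's inequality gives
  $\exp(s\,\EE\|H\|)\le\EE\tr(e^{sH}+e^{-sH})$. Taking
  $s=\frac12\sqrt{n\log(2N)}$, we obtain
  \[
  \EE\|H\|\le3/\sqrt\lambda+4\sqrt{\log(2N)/n}=O(\eps).
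  \]
  This proves (a), since $W_{L'}(Z')^*W_L(Z)$ is a block of
  $S_0^*S_0-B=B^{1/2}HB^{1/2}$.

  (b) Let $M=(Z'_{ab1})_{a,b}$. Then $\Delta_{L'}(M)$ is a restriction of
  $W_{L'}(Z')$. In the polar decomposition $M=U|M|$, the unitary factor
  acts at position~$0$, and it can be absorbed into $Z$ without changing
  the distribution of $Z$ given $M$. So (a) implies
  \[
  \EE\,\|\Delta_{L'}(|M|)^*W_L(Z)\|=O(\eps).
  \]
  By Jensen's inequality we may replace $|M|$ by its expectation, which
  is a scalar $\alpha$ by unitary invariance. We have
  $\EE\tr|M|^2=1$ and $\EE\tr|M|^4=2/n$. So H\"older's inequality gives
  $1\le(n\alpha)^{2/3}(2/n)^{1/3}$, that is, $\alpha\ge(2n)^{-1/2}$.
\end{proof}

For an integer $0<w<n$, let $\TT_w\subseteq\TT$ be the subspace given by
\[
T_{abc}=0\quad\text{whenever}\quad a,b,c\le w.
\]
Set $p_a=1$ for $a\le w$ and $p_a=0$ otherwise. We define a random
element $T=\Lambda Z$ of $\TT_w$ by
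\[
T_{abc}=(1-p_ap_bp_c)\,|\Sigma|^{-1/2}\sum_{\sigma\in\Sigma}Z_{\sigma(a,b,c)},
\]
where $\Sigma$ is the trivial group in the tensor case and the symmetric
group $S_3$ in the symmetric case. Then $\|\Lambda\|\le\sqrt6$ and
\begin{equation} \label{eqCov}
  \EE\,T_{abc}\overline{T_{a'b'c'}}=n^{-2}(1-p_ap_bp_c)\cdot
  \bigl|\{\sigma\in\Sigma\mid\sigma(a,b,c)=(a',b',c')\}\bigr|.
\end{equation}
For a positive position $j$ of a word, let $W_j(T)$ be the sum of the
maps $\iota_e$ over the $T$-edges containing $j$. Let $\Delta_j$ be the
sum of the maps $n^{-1/2}\iota_e$ over the $\delta$-edges containing
$j$. Both are defined on the direct sum of the domains. Write
$\Phi_j:=\EE\,W_j(\Lambda Z)^*W_j(\Lambda Z)$.

\begin{prop} \label{pStars}
  Assume $n\ge3$ and $D\log n\le n/60$, and set $\eps=\sqrt{D\log n/n}$.
  Then there exists $T\in\TT_w$ such that
  \[
  \|W_j(T)^*W_j(T)-\Phi_j\|=O(\eps)\quad\text{and}\quad
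  \|\Delta_j^*W_j(T)\|=O(\eps)
  \]
  for all words of length $\le D$ and all their positive positions $j$.
\end{prop}

\begin{proof}
  Adding letters to a word cannot decrease either norm. So it is enough
  to consider the words consisting of one positive letter at position
  $j=0$ and $D$ copies of every letter. There are at most three of
  these, so it suffices to bound the expectations of the norms for
  $T=\Lambda Z$.

  The map $W_0(\Lambda Z)$ is a block row of at most two maps
  $W_L(\Lambda'Z)$, where $\Lambda'$ is $\Lambda$ followed by a
  permutation of the three indices. Every operator of norm $\le1$ on
  $\CC^{n^3}$ is the mean of two unitary operators, and unitary
  operators preserve the distribution of $Z$. Applying this to
  $\Lambda'/\sqrt6$, we see from Lemma~\ref{lCross}, with $m\le6D$, that
  $\EE\|\Delta_0^*W_0(\Lambda Z)\|=O(\eps)$, and that
  \[
  \Psi(Z,Z'):=W_0(\Lambda Z)^*W_0(\Lambda Z')
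  \]
  has expected norm $O(\eps)$. We finish with the usual Gaussian
  decoupling. The pair $Z_\pm=(Z\pm Z')/\sqrt2$ is distributed like
  $(Z,Z')$, so
  \begin{align*}
    \EE\|\Psi(Z,Z)-\Phi_0\|&\le\EE\|\Psi(Z,Z)-\Psi(Z',Z')\|\\
    &=\EE\|\Psi(Z_+,Z_-)+\Psi(Z_-,Z_+)\|=O(\eps). \qedhere
  \end{align*}
\end{proof}

\section{Existence of regular tensors} \label{sExistence}

We now fix a real number $\theta$ with $2/3<\theta<1$ and set
$w=\lfloor\theta n\rfloor$. Let $G'$ be the commutator subgroup of $G$,
which is $\SL_n$ or $\SL_n^3$. For $n$ large we have $w>2n/3$, and then
$\TT_w$ lies in the null cone of $G'$. Indeed, consider the
one-parameter subgroup with weight $w-n$ on the first $w$ basis vectors
and weight $w$ on the others. All its weights on $\TT_w$ are at least
$3w-2n>0$.

\begin{theorem} \label{tExistence}
  There exists $\kappa>0$, depending only on $\theta$, such that for
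  $n$ large and $D\le\kappa n/\log n$, the space $\TT_w$ contains a
  $D$-regular element.
\end{theorem}

\begin{proof}
  By Remark~\ref{rOpen} we may assume $K=\CC$. Take $T$ and $\eps$ from
  Proposition~\ref{pStars}. In this proof the constants in the
  $O$-notation may depend on $\theta$. We rescale $\iota_e$ by
  $n^{-1/2}$ for each $\delta$-edge. This makes it an isometry and does
  not affect Definition~\ref{dRegular}.

  Let $\xi=(\xi_e)$ be a relation for a word of length $\le D$ that is
  orthogonal to all obvious relations. We need to show that $\xi=0$, and
  do so by expanding
  \begin{equation} \label{eqExpand}
    0=\Bigl\|\sum_e\iota_e\xi_e\Bigr\|^2
    =\sum_{e_1,e_2}\langle\iota_{e_1}\xi_{e_1},\iota_{e_2}\xi_{e_2}\rangle.
  \end{equation}

  \emph{Step 1: Disjoint edges and $\delta$-edges.} If $e_1$ and $e_2$
  are disjoint, orthogonality to (R1) says that
  $\iota_{e_2}^*\xi_{e_1}=\iota_{e_1}^*\xi_{e_2}$. Since the two maps
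  act on different tensor factors, this gives
  \[
  \langle\iota_{e_1}\xi_{e_1},\iota_{e_2}\xi_{e_2}\rangle
  =\langle\iota_{e_2}^*\xi_{e_1},\iota_{e_1}^*\xi_{e_2}\rangle\ge0.
  \]
  Call two edges adjacent if they share exactly one position. Each edge
  is adjacent to at most $2D$ others. For adjacent $\delta$-edges we
  have $\|\iota_{e_2}^*\iota_{e_1}\|=1/n$, so these pairs contribute
  $O(D/n)\|\xi\|^2$ to~\eqref{eqExpand}. Since every edge has two
  vertices, Proposition~\ref{pStars} shows that the adjacent pairs of a
  $\delta$-edge and a $T$-edge contribute $O(\eps)\|\xi\|^2$.

  \emph{Step 2: Equal and adjacent $T$-edges.} In these terms,
  Proposition~\ref{pStars} allows us to replace the operators
  $\iota_{e_2}^*\iota_{e_1}$ by their expectations, with a total error of
  $O(\eps)\|\xi\|^2$. We compute the expectations from~\eqref{eqCov}.
  Set $n_1=w$, $n_0=n-w$, $\omega_\nu=n_\nu/n$, and $\omega=\omega_1$.

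  For a $T$-edge $e$ and $\nu\in\{0,1\}$, let $\xi_e^\nu$ be the
  component of $\xi_e$ in which the index $c$ of the new letter has
  $p_c=\nu$. The matrix
  $\bigl(\EE\sum_{a,b}T_{abc}\overline{T_{abc'}}\bigr)_{c,c'}$ is diagonal
  with entries $1-p_c\omega^2+O(1/n)$. So up to $O(1/n)\|\xi\|^2$, the
  terms with $e_1=e_2$, including the $\delta$-edges, add up to
  \[
  Q:=\sum_{\delta\text{-edges}}\|\xi_e\|^2
  +\sum_{T\text{-edges}}\ \sum_\nu(1-\nu\omega^2)\|\xi_e^\nu\|^2
  \ge(1-\theta^2)\|\xi\|^2.
  \]

  Now let $e_1=\{j,k\}$ and $e_2=\{j,l\}$ be adjacent $T$-edges. Write
  $\xi_{e_1}(c,b')$ for the component with index $c$ at the new letter
  and index $b'$ at position $l$. Define $\xi_{e_2}(c',b)$ likewise,
  with $b$ at position $k$. The term in~\eqref{eqExpand} is
  \[
  \sum_{a,b,c,b',c'}T_{abc}\overline{T_{ab'c'}}\,
  \langle\xi_{e_1}(c,b'),\xi_{e_2}(c',b)\rangle,
  \]
  where in the tensor case the indices of each $T$ have to be put in the
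  order prescribed by their letters. Take the expectation of the
  coefficients and sum over $a$. There are contributions with
  $(b',c')=(b,c)$, whose coefficients are $O(1/n)$. If $\{j,k,l\}$ is a
  triangle, there are also contributions with $(b',c')=(c,b)$, whose
  coefficients are $(1-\omega p_bp_c)/n+O(n^{-2})$. There are no others.
  So by the Cauchy--Schwarz inequality, up to
  $O(1/n)\|\xi_{e_1}\|\|\xi_{e_2}\|$ we obtain
  \begin{equation} \label{eqTriangle}
    \frac1n\sum_{b,c}(1-\omega p_bp_c)\,
    \langle\xi_{e_1}(c,c),\xi_{e_2}(b,b)\rangle
  \end{equation}
  for a triangle, and zero otherwise. The errors add up to
  $O(D/n)\|\xi\|^2$.

  \emph{Step 3: A single triangle.} For a vertex $k$ of a triangle
  $\tau$, with opposite edge $e$, set
  \[
  y_{k,\nu}:=n_\nu^{-1/2}\sum_{c:\,p_c=\nu}\xi_e(c,c)\in V_{\uu\setminus\tau}.
  \]
  Write $y^\tau$ for the family of these six vectors, and define
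  \[
  q_0(y)=\sum_{k,\nu}(1-\nu\omega^2)\|y_{k,\nu}\|^2,\qquad
  q(y)=\sum_{(\nu_k)}\Bigl(\prod_k\omega_{\nu_k}\Bigr)
  \Bigl\|\sum_k\omega_{\nu_k}^{-1/2}y_{k,\nu_k}\Bigr\|^2,
  \]
  where $(\nu_k)$ runs through $\{0,1\}^\tau$ with $(1,1,1)$ omitted. In
  the expansion of $q$, the square terms add up to $q_0$. For $k\ne l$
  the coefficient of $\langle y_{k,\nu},y_{l,\nu'}\rangle$ is
  $(\omega_\nu\omega_{\nu'})^{1/2}(1-\nu\nu'\omega)$. So the sum
  of~\eqref{eqTriangle} over the ordered pairs of distinct edges of
  $\tau$ is $q(y^\tau)-q_0(y^\tau)$.

  Orthogonality to (R2) says that
  \begin{equation} \label{eqConstraint}
    \omega_0^{1/2}y_{k,0}+\omega_1^{1/2}y_{k,1}
    \quad\text{is independent of }k.
  \end{equation}
  We claim that $q$ is positive definite on the families $y$
  satisfying~\eqref{eqConstraint}. Set
  $z_{k,\nu}=\omega_\nu^{-1/2}y_{k,\nu}$ and assume $q(y)=0$. The summand
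  for $(0,0,0)$ gives $\sum_kz_{k,0}=0$. The summands with a single~$1$
  then give $z_{k,1}=z_{k,0}$. By~\eqref{eqConstraint} the three vectors
  $z_{k,0}$ are equal, so they vanish. This proves the claim.

  By compactness there exists $\gamma\in(0,1]$ such that
  $q(y)\ge\gamma q_0(y)$ for all $\omega\in[2/3,\theta]$ and all
  $y\in\CC^6$ satisfying~\eqref{eqConstraint}. Applying this to each
  coordinate, we get
  \[
  q(y^\tau)-q_0(y^\tau)\ge-(1-\gamma)\,q_0(y^\tau).
  \]

  \emph{Step 4: Summing over the triangles.} Fix a $T$-edge $e$ and
  $\nu\in\{0,1\}$. For each triangle $e\cup\{k\}$ we have
  $y_{k,\nu}=s_k^*\xi_e^\nu$, where $s_k$ is the isometry that inserts
  $n_\nu^{-1/2}\sum_{p_c=\nu}v_c\otimes v_c$ at the new letter and
  position $k$. For $k\ne l$ we have $\|s_k^*s_l\|=1/n_\nu$. So the
  block matrix $(s_k^*s_l)$ has norm at most $1+D/n_\nu$, and
  \[
  \sum_k\|y_{k,\nu}\|^2\le(1+D/n_\nu)\,\|\xi_e^\nu\|^2.
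  \]
  It follows that $\sum_\tau q_0(y^\tau)\le Q+O(D/n)\|\xi\|^2$.
  Inserting everything into~\eqref{eqExpand} and using $D/n\le\eps$, we
  arrive at
  \[
  0\ge Q-(1-\gamma)Q-O(\eps)\|\xi\|^2
  \ge\bigl(\gamma(1-\theta^2)-O(\eps)\bigr)\|\xi\|^2.
  \]
  Since $\eps\le\sqrt\kappa$, this forces $\xi=0$ if $\kappa$ is small
  enough.
\end{proof}

We can now put together the main results of the paper.

\begin{theorem} \label{tMain}
  Let $K$ be a field of characteristic~$0$, and let $G$ act on the space
  $\TT$ of cubic forms in $n$ variables or of $n\times n\times n$
  tensors. Fix $2/3<\theta<1$. Then there exists $\kappa>0$ such that
  the following holds for all large $n$, with
  $D=\lfloor\kappa n/\log n\rfloor$.
  \begin{enumerate}
  \item The set $\Omega_D$ is open and dense in $\TT$. It contains the
    general element of the subspace $\TT_{\lfloor\theta n\rfloor}$ of the
    null cone. An element of $\TT$ whose coordinates are chosen
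    independently and uniformly from $\{1,\ldots,2^n\}$ lies in
    $\Omega_D$ with probability tending to~$1$.
  \item No two elements of $\Omega_D$ are separated in degree $D$.
  \item Regard the coordinates of $T$ and $T'$ in~\eqref{eqOrbit} as
    indeterminates. Every derivation from these equations of a nonzero
    polynomial in $T$ and $T'$ alone passes through a polynomial of
    degree $>D$ in the entries of the $X_s$ and $Y_s$.
  \item If $E$ and $F$ have width $\le D/2$, then every $G$-equivariant
    polynomial map $\TT\to\Hom(E,F)$ has constant rank on $\Omega_D$.
  \item Let $E$ and $F$ be $G'$-modules of the same dimension, at most
    $2^{D/6}$. Let $M\colon\TT\to\Hom(E,F)$ be a $G'$-equivariant
    polynomial map of degree at most $n/4$. Then the invariant
    $\det M$ is constant.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take $\kappa\le1/2$ as in Theorem~\ref{tExistence}.

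  (a) The first two statements follow from that theorem and
  Remark~\ref{rOpen}. By the remark and the Schwartz--Zippel lemma, the
  probability of missing $\Omega_D$ is at most $(D+1)^8e^{n/2}2^{-n}$.

  (b) This is Theorem~\ref{tNoFall}.

  (c) Apply (b) over the rational function field $K(T,T')$. Both $T$
  and $T'$ are $D$-regular over this field by (a), and a nonzero
  polynomial in $T$ and $T'$ is a unit.

  (d) This is Proposition~\ref{pRank}.

  (e) Consider an irreducible $\SL_n$-module of dimension
  $d\le2^{D/6}$. Extend it to $\GL_n$ in such a way that its highest
  weight $\mu$ has $\mu_m=0$ for $m=\lfloor n/2\rfloor$. Weyl's
  dimension formula gives
  \[
  d\ge\prod_{i\le m<j}\Bigl(1+\frac{|\mu_i|+|\mu_j|}{n}\Bigr),
  \]
  and every index occurs in at least $n/3$ factors. If some $|\mu_i|$
  exceeded $n/2$, we would get $d\ge(3/2)^{n/3}>2^{D/6}$. So we can use
  $1+x\ge2^x$ for $0\le x\le1$, and obtain
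  $\sum_i|\mu_i|\le3\log_2d$. Thus the module has width at most
  $3\log_2d$. The same bound holds for $\SL_n^3$, since widths add and
  dimensions multiply. So $E$ and $F$ extend to $G$-modules of width
  $\le D/2$.

  Consider a nonzero homogeneous component of $M$ between two
  irreducible summands. The center of a factor $\GL_n$ acts on it by a
  character $t\mapsto t^r$ with $|r|\le D+3n/4<n$. This character is
  trivial on the $n$th roots of unity, so $r=0$. Hence $M$ is
  $G$-equivariant, and $\det M$ is a homogeneous $G'$-invariant. If it
  is nonzero, then by (a) and (d) it does not vanish at some element of
  the null cone. So it has degree~$0$.
\end{proof}

\begin{rem}
  The order three is essential. The catalecticant of a quartic form is
  an equivariant matrix of size $\binom{n+1}{2}$ whose determinant is a
  nonconstant invariant. So the analogue of Theorem~\ref{tMain}(e) for
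  quartic forms is false.
\end{rem}

\section{A converse} \label{sConverse}

We finish by showing that for cubic forms, the degree in
Theorem~\ref{tMain}(b) cannot be raised by more than a factor of order
$\log n$.

\begin{theorem} \label{tConverse}
  In the symmetric case there is a dense open subset
  $\Omega\subseteq\TT$ with the following property. If
  $T,T'\in\Omega$ lie in different orbits over the algebraic closure of
  $K$, then they are separated in degree $2n+2$.
\end{theorem}

\begin{proof}
  Let $\Omega$ be the open set of all $T$ for which the images of the
  maps $\iota_e$ span $V^{\otimes(n+1)}$. It contains the Fermat cubic,
  since every product of $n+1$ basis vectors has a repeated factor.

  Let $T,T'\in\Omega$, and let $\uu$ consist of $n+1$ positive letters.
  The congruences $g\iota_e\equiv\iota_e'g$ show that every monomial of
  degree $n+1$ in the entries of $X$ is congruent modulo $J_{n+1}$ to a
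  polynomial of lower degree. The congruences $\pi_f'g\equiv g\pi_f$ for
  the word $\uu^*$ show the same for $Y$. A monomial of degree $>2n$ has
  degree at least $n+1$ in $X$ or in $Y$. So with $D=2n+2$ we obtain
  \[
  R_{\le D}=R_{\le2n}+I_D.
  \]
  On $A:=R_{\le D}/I_D$, let an indeterminate $x$ act by
  $x\cdot[h]=[xh]$ for $h\in R_{\le2n+1}$. This is well-defined by
  Definition~\ref{dSeparated}. Since $A$ is spanned by classes of
  polynomials of degree $\le2n$, the indeterminates act by commuting
  operators. So $A$ is an $R$-module, and $h\cdot[1]=[h]$ for
  $h\in R_{\le D}$. In particular, the equations~\eqref{eqOrbit}
  annihilate $[1]$. If $T$ and $T'$ lie in different orbits, these
  equations generate the unit ideal by the Nullstellensatz. Then
  $[1]=0$, which means $1\in I_D$.
\end{proof}

\end{document}
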